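\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\tikzset{bx/.style={rectangle, draw, thick, minimum size=.75cm, inner sep=0pt}}

\begin{document}
\title{The irreducible unipotent modules of the general linear groups over division rings via tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
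We construct the composition factors of the permutation module of $\GL_n(F)$ on complete flags, for every infinite division ring $F$ and every coefficient field. There are $2^{n-1}$ of them, each occurs once, and they are spanned by polytabloids of ribbon shape. We also find all submodules, over any coefficient ring, and all homomorphisms between subquotients. The same results hold for every connected reductive group over an infinite field, which extends theorems of Putman--Snowden and Chen--Dong. For finite $F$ we remove the root of unity from the tableau construction of Andrews. The one case left open is that of a finite field with coefficients of the same characteristic.
\end{abstract}
\maketitle

An irreducible module of a general linear group is called \emph{unipotent} if it occurs in the permutation module on complete flags. For $\GL_n(\FF_q)$ these modules were constructed by James \cite{James}, and there is one for each partition of $n$. Andrews \cite{Andrews} obtained them from Young diagrams filled with bases of $\FF_q^n$, and recently found bases for them \cite{Andrews2}. His construction has two hypotheses: the ground field is finite, of characteristic $p$ say, and the coefficient field contains a nontrivial $p^{\text{th}}$ root of unity. Both are used to average a character over a unipotent group.

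\bigbreak

Flags and tableaux make sense over any division ring $F$, but if $F$ is infinite there is nothing to average over. We solve the problem in this case with no condition on the coefficients. Partitions must be replaced by ribbons. Each of the $2^{n-1}$ ribbons with $n$ boxes gives a module spanned by polytabloids, which are finite signed sums as for the symmetric group. These modules are absolutely irreducible and pairwise nonisomorphic, and they are the composition factors of the flag module, each with multiplicity one (Corollary~\ref{classification}). This follows from a description of \emph{all} submodules of the flag module, with coefficients in an arbitrary module over an arbitrary ring (Theorem~\ref{submodules}). The subquotients form a category that does not depend on $F$, namely that of commutative $(n-1)$-dimensional cubes (Theorem~\ref{cubes}). We prove the corresponding statements for all connected reductive groups over infinite fields (Theorem~\ref{reductive}).

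\bigbreak

Several cases of the irreducibility were known. For reductive groups over $\overline{\FF}_p$, Xi \cite{Xi} introduced these subquotients, and he and Yang \cite{Yang} proved that the Steinberg module is irreducible. Putman and Snowden \cite{PS} proved this for connected reductive groups over all infinite fields; it is the case of the ribbon with one row. Chen and Dong \cite{CD1,CD2} found all the composition factors when the ground field is algebraically closed. Bezrukavnikov and Rovinsky \cite{BR} studied Grassmannians over infinite division rings. As far as we know, the classification over a general field or division ring is new, as are Theorems~\ref{submodules} and~\ref{cubes}.

\bigbreak

Our substitute for averaging is that every submodule is stable under the retraction of the set of flags onto an apartment. The retraction is a limit of diagonal matrices. The idea of using such a contraction comes from \cite{PS}, but we justify the passage to the limit differently, by taking finite differences. For reductive groups this is an algebraic form of Bergelson's PET induction \cite{Bergelson}, and it gives in particular a short proof of the theorem of \cite{PS}. Once inside an apartment we work with permutations and $0$-Hecke operators. These generate the Hecke group algebra of Hivert and Thi\'ery \cite{HT}, whose modules they identified with commutative cubes.

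\bigbreak

Section~\ref{preliminaries} fixes notation for ribbons and flags. We treat $\GL_n(F)$ in Section~\ref{construction} and reductive groups in Section~\ref{reductivesection}. In Section~\ref{finite} we return to finite fields, where an elementary descent removes the root of unity from \cite{Andrews}. Altogether, the irreducible unipotent modules of $\GL_n(F)$ over a field $\KK$ are given by tableaux for every pair $(F,\KK)$, except when $F$ is finite and has the same characteristic as $\KK$. We do not settle that case; no answer depending only on $n$ is possible there.

\section{Preliminaries}\label{preliminaries}

\subsection{Ribbons}

Fix $n\geq 1$ and put $\Delta=\{1,\dots,n-1\}$. For $I\subseteq\Delta$, the \emph{ribbon} of shape $I$ has $n$ boxes, numbered $1,\dots,n$. Box $i+1$ is immediately to the right of box $i$ if $i\in I$, and immediately above it otherwise. Listing the lengths of the columns gives a bijection between ribbons and compositions of $n$.

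\begin{example}\label{ribbonexample}
For $n=5$ and $I=\{2,3\}$ the ribbon is
\[
\begin{tikzpicture}[x=.75cm,y=.75cm,baseline={([yshift=-.5ex]current bounding box.center)}]
\node[bx] at (0,0) {$1$};
\node[bx] at (0,1) {$2$};
\node[bx] at (1,1) {$3$};
\node[bx] at (2,1) {$4$};
\node[bx] at (2,2) {$5$};
\end{tikzpicture}\ ,
\]
and the composition is $(2,1,2)$.
\end{example}

\subsection{The general linear groups}\label{groups}

Let $F$ be a division ring. The group $G=\GL_n(F)$ acts on the left of the right vector space $F^n$ of columns. Let $B$ be the group of invertible upper triangular matrices and $W$ the group of permutation matrices, with simple reflections $s_i$ ($i\in\Delta$) and length function $\ell$. For $I\subseteq\Delta$ we set
\[
W_I=\langle s_i\mid i\in I\rangle,\qquad P_I=BW_{\Delta\setminus I}B,\qquad X_I=G/P_I .
\]
Thus $X_I$ is the set of flags whose subspaces have the dimensions listed in $I$, and $X=X_\Delta=G/B$ is the set of complete flags. We write $\pr_I:X\to X_I$ for the natural map, and $D(w)=\{i\in\Delta\mid \ell(ws_i)<\ell(w)\}$ for the descent set of $w$.

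\bigbreak

The following standard facts hold in any group with a $BN$-pair and a finite Weyl group (see \cite{AB}, and \cite{Norton} for the last one).
\begin{enumerate}
\item[(B1)] $G$ is the disjoint union of the double cosets $BwB$, $w\in W$.
\item[(B2)] If $\ell(s_iw)>\ell(w)$, then $s_iBw\subseteq Bs_iwB$. Also $s_iBs_i$ meets $Bs_iB$.
\item[(B3)] Each $w$ is the unique longest element of $wW_{D(w)}$, and it is the shortest element of $wW_{\Delta\setminus I}$ if and only if $D(w)\subseteq I$. The map $\pr_I$ sends the union of the cells $BwB/B$ with $D(w)\subseteq I$ bijectively onto $X_I$.
\item[(B4)] Let $f_i:W\to W$ send $w$ to the longer of $w$ and $s_iw$. If $v=s_{i_1}\cdots s_{i_k}$ is a reduced word, then $f_v=f_{i_1}\cdots f_{i_k}$ depends only on $v$.
\end{enumerate}
By (B1) we may define the \emph{retraction}
\[
\rho:X\to X,\qquad \rho(bwB)=wB\qquad(b\in B,\ w\in W).
\]

\bigbreak

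For an abelian group $Y$, let $Y[X_I]=Y\otimes_\ZZ\ZZ[X_I]$ be the group of \emph{finite} sums $\sum y_c[c]$ with $c\in X_I$ and $y_c\in Y$. The group $G$ acts on it by permuting the flags, and we extend $\pr_I$ and $\rho$ linearly. If $\KK$ is a field, an irreducible $\KK G$-module is \emph{unipotent} if it is a subquotient of $\KK[X]=\KK G\otimes_{\KK B}\KK$.

\section{The irreducible unipotent modules of $\GL_n(F)$}\label{construction}

\begin{definition}
An \emph{$F^n$-tableau} of shape $I$ is a filling $T$ of the ribbon of shape $I$ by a basis $v_1,\dots,v_n$ of $F^n$, with $v_i$ in box $i$.
\end{definition}

Let $g_T\in G$ be the matrix with columns $v_1,\dots,v_n$, and for $w\in W$ let $Tw$ be the tableau with matrix $g_Tw$. The elements of $W_I$ are the permutations that keep every entry in its row. We define
\[
m_T=[g_TP_I]\qquad\text{and}\qquad e_T=\sum_{w\in W_I}\sgn(w)\,m_{Tw}.
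\]
So $m_T$ is the flag spanned by the first column of $T$, the first two columns, and so on. As in \cite{Andrews}, the columns carry the flag, which is the transpose of the usual convention for the symmetric group. For a field $\KK$, let
\[
M^I=\KK[X_I]\qquad\text{and}\qquad S^I=\KK\text{-span}\{e_T\mid T\text{ has shape }I\}\subseteq M^I.
\]
Both are $G$-modules, because $ge_T=e_{gT}$.

\begin{example}
For the ribbon of Example~\ref{ribbonexample}, $m_T$ is the flag $\langle v_1,v_2\rangle\subset\langle v_1,v_2,v_3\rangle$. The polytabloid $e_T$ is the signed sum of the six flags $\langle v_1,v_a\rangle\subset\langle v_1,v_a,v_b\rangle$, where $a$ and $b$ are distinct elements of $\{2,3,4\}$.
\end{example}

It is convenient to lift the polytabloids to complete flags. For $g\in G$, put
\[
a_I(g)=\sum_{v\in W_I}\sgn(v)[gvB],
\]
and let $A_I\subseteq\ZZ[X]$ be the $\ZZ G$-module spanned by these elements. Then $e_T=\pr_I(a_I(g_T))$. Splitting $W_J$ into cosets of $W_I$ shows that $A_J\subseteq A_I$ when $I\subseteq J$.

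\bigbreak

For each flag $c\in BwB/B$, choose $g_c\in Bw$ with $c=g_cB$, and set
\[
D(c)=D(w)\qquad\text{and}\qquad b_c=a_{D(c)}(g_c).
\]
Every subset of $\Delta$ is of the form $D(c)$. The next lemma is essentially the known description of the homology of type-selected buildings \cite{Bjorner}.

\begin{lem}\label{basis}
Let $I\subseteq\Delta$.
\begin{enumerate}
\item The $b_c$ with $c\in X$ form a basis of $\ZZ[X]$.
\item If $D(c)\not\subseteq I$, then $\pr_I(b_c)=0$. The $\pr_I(b_c)$ with $D(c)\subseteq I$ form a basis of $\ZZ[X_I]$.
\item The $b_c$ with $D(c)\supseteq I$ form a basis of $A_I$.
\end{enumerate}
In particular, the polytabloids $\pr_I(b_c)$ with $D(c)=I$ form a basis of $S^I$ over every field.
\end{lem}

\begin{proof}
If $i\in J\setminus I$, then $gvP_I=gvs_iP_I$, so the terms of $\pr_I(a_J(g))$ cancel in pairs. Hence
\begin{equation}\label{kill}
\pr_I(A_J)=0\quad\text{unless }J\subseteq I.
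\end{equation}
Let $c\in BwB/B$. By (B3), $b_c$ equals $[c]$ plus a combination of flags in cells $Bw'B/B$ with $\ell(w')<\ell(w)$. Replacing $w'$ by the shortest element of $w'W_{\Delta\setminus I}$ does not change the image of its cell under $\pr_I$ and does not increase its length. The $\pr_I(b_c)$ with $D(c)\subseteq I$ are therefore unitriangular with respect to the basis $X_I$, again by (B3). This proves (2), and (1) is the case $I=\Delta$.

\bigbreak

If $D(c)\supseteq I$, then $b_c\in A_{D(c)}\subseteq A_I$. Conversely, let $x\in A_I$ and $i\in I$. By \eqref{kill} we have $\pr_{\Delta\setminus\{i\}}(x)=0$, so by (2) the coefficient of $b_c$ in $x$ is zero whenever $i\notin D(c)$. This proves (3). The last claim follows from (2) and (3).
\end{proof}

For the rest of this section $F$ is infinite. This assumption is used only in the following lemma.

\begin{lem}\label{limit}
Let $H$ be a right $F$-vector space, and let $\tau$ be an action of the additive group of $H$ on an abelian group $Z$. Let $h_1,\dots,h_m\in H$ and $z_1,\dots,z_m\in Z$, and define $\phi:F\to Z$ by
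\[
\phi(t)=\sum_{j=1}^m\tau(h_jt)z_j .
\]
If $\phi(t)=0$ for all $t\neq0$, then $\phi(0)=0$.
\end{lem}

\begin{proof}
As $F$ is infinite, we can choose $t_1,\dots,t_m\in F$ one at a time so that no nonempty subsum is zero. Define operators on functions $\psi:F\to Z$ by
\[
(\partial_j\psi)(t)=\psi(t+t_j)-\tau(h_jt_j)\psi(t).
\]
They commute, and $\partial_j$ kills the $j^{\text{th}}$ summand of $\phi$. Thus
\[
0=(\partial_1\cdots\partial_m\phi)(0)=\sum_{E\subseteq\{1,\dots,m\}}(-1)^{m-|E|}\,\tau\Big(\sum_{j\notin E}h_jt_j\Big)\phi\Big(\sum_{j\in E}t_j\Big).
\]
The terms with $E\neq\emptyset$ vanish, and the remaining term is the image of $\phi(0)$ under an automorphism of $Z$.
\end{proof}

\begin{lem}\label{retraction}
If $Y$ is an abelian group and $N$ is a $G$-stable subgroup of $Y[X]$, then $\rho(N)\subseteq N$.
\end{lem}

\begin{proof}
Let $U_k$ be the group of upper unitriangular matrices that agree with the identity outside the top left $k\times k$ block, and let $X^{(k)}=U_kWB/B$. Then $X^{(n)}=X$, and $\rho$ is the identity on $X^{(1)}$. It is enough to show that if $x\in N$ is supported on $X^{(k)}$ with $k\geq2$, then some $x'\in N$ is supported on $X^{(k-1)}$ and has $\rho(x')=\rho(x)$.

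\bigbreak

For $h\in F^{k-1}$, let $\tau(h)\in U_k$ be the identity matrix with $h$ inserted above the diagonal in column $k$. We have $\tau(h)\tau(h')=\tau(h+h')$ and $U_k=\tau(F^{k-1})U_{k-1}$, so
\[
x=\sum_{j=1}^m\tau(h_j)z_j,\qquad z_j=y_j[u_jw_jB],
\]
with $y_j\in Y$, $u_j\in U_{k-1}$ and $w_j\in W$. For $t\neq0$, let $d_t$ be the diagonal matrix with $t$ in position $k$ and $1$ elsewhere. It commutes with $U_{k-1}$ and fixes each $w_jB$, so it fixes each $z_j$. Since $d_t^{-1}\tau(h)d_t=\tau(ht)$, we get
\[
\sum_{j=1}^m\tau(h_jt)z_j=d_t^{-1}x\in N\qquad(t\neq0).
\]
Lemma~\ref{limit}, applied to $Z=Y[X]/N$, shows that $x'=\sum_jz_j$ lies in $N$.
\end{proof}

The next lemma plays the role of the operator $k_T$ of \cite{Andrews}: it turns a single coefficient of an element into a polytabloid.

\begin{lem}\label{extract}
Let $N$ be a $G$-stable subgroup of $Y[X]$, let $x\in N$, and let $y\in Y$ be the coefficient of some flag in $\pr_I(x)$. Then $y\otimes A_I\subseteq N$.
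\end{lem}

\begin{proof}
Abbreviate $[wB]$ to $[w]$, and let $N_0$ be the set of elements of $N$ of the form $\sum_{w\in W}y_w[w]$. It is stable under left multiplication by $W$. We claim that it is also stable under each $f_i$. By (B2) we can choose $g\in s_iBs_i\cap Bs_iB$. If $\ell(s_iw)>\ell(w)$, then $gw\in Bs_iBw\subseteq Bs_iwB$. If $\ell(s_iw)<\ell(w)$, then $gw\in s_iB(s_iw)\subseteq BwB$. In both cases $\rho(g[w])=[f_i(w)]$, and the claim follows from Lemma~\ref{retraction}. Consequently $N_0$ is stable under $s_if_i$ as well; this map sends $w$ to the shorter of $w$ and $s_iw$.

\bigbreak

After translating $x$ by an element of $G$, we may assume that $y$ is the coefficient of $[P_I]$. Since $P_I=BW_{\Delta\setminus I}B$, we have
\[
\rho(x)=\sum_wy_w[w]\in N_0,\qquad\text{with}\quad\sum_{w\in W_{\Delta\setminus I}}y_w=y.
\]
A suitable product of the maps $s_if_i$ with $i\notin I$ sends every $w$ to the shortest element of $W_{\Delta\setminus I}w$. Applying it, we obtain
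\[
x'=y[1]+\sum_{w\neq1}y'_w[w]\in N_0,
\]
where every $w$ in the sum satisfies $\ell(s_iw)>\ell(w)$ for all $i\notin I$. As $w\neq1$, there is an $i\in I$ with $f_i(w)=w$. By (B4), $f_v(w)=f_{vs_i}(w)$ for all $v\in W_I$, so $\sum_{v\in W_I}\sgn(v)f_v$ kills $[w]$. On the other hand $f_v(1)=v$. Therefore
\[
y\otimes a_I(1)=\sum_{v\in W_I}\sgn(v)f_v(x')\in N,
\]
and the $G$-translates of $a_I(1)$ span $A_I$.
\end{proof}

We can now list the submodules.

\begin{thm}\label{submodules}
Let $F$ be an infinite division ring, let $R$ be any ring, and let $Y$ be any $R$-module. The $RG$-submodules of $Y[X]$ are in bijection with the families $(Y_I)_{I\subseteq\Delta}$ of $R$-submodules of $Y$ such that $Y_I\subseteq Y_J$ whenever $I\subseteq J$. The submodule attached to $(Y_I)$ is
\[
\sum_{I\subseteq\Delta}Y_I\otimes A_I=\bigoplus_{c\in X}Y_{D(c)}\otimes b_c .
\]
\end{thm}

\begin{proof}
The two sides are equal by Lemma~\ref{basis}(3). The left side is a submodule, and the right side determines the family.

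\bigbreak

Let $N$ be any submodule, and let $Y_I$ be the set of coefficients of $[P_I]$ in the elements of $\pr_I(N)$. This is an $R$-submodule of $Y$. As $G$ is transitive on $X_I$, it contains every coefficient of every element of $\pr_I(N)$. If $I\subseteq J$, the coefficients of $\pr_I(x)$ are sums of coefficients of $\pr_J(x)$, so $Y_I\subseteq Y_J$. By Lemma~\ref{extract}, $N$ contains $\sum_IY_I\otimes A_I$.

\bigbreak

Conversely, let $x=\sum_cy_c\otimes b_c\in N$. By Lemma~\ref{basis}(2), $y_c$ is an integer combination of the coefficients of $\pr_{D(c)}(x)$. Hence $y_c\in Y_{D(c)}$.
\end{proof}

Allowing an arbitrary $Y$ lets us find the homomorphisms too. A \emph{cube} of $R$-modules is a functor $Y_\bullet$ from the poset of subsets of $\Delta$ to $R$-modules; we write $\iota_{IJ}:Y_I\to Y_J$ for its maps. Let $\cF(Y_\bullet)$ be the quotient of the $RG$-module $\bigoplus_IY_I\otimes A_I$ by the relations
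\[
y\otimes a=\iota_{IJ}(y)\otimes a\qquad(I\subseteq J,\ y\in Y_I,\ a\in A_J\subseteq A_I).
\]

\begin{thm}\label{cubes}
Let $F$ be an infinite division ring and $R$ any ring. The functor $\cF$ is an exact equivalence from the category of cubes of $R$-modules onto the full subcategory of $RG$-modules that are subquotients of $Y[X]$ for some $R$-module $Y$. It induces a bijection from the subcubes of $Y_\bullet$ to the submodules of $\cF(Y_\bullet)$.
\end{thm}

\begin{proof}
By Lemma~\ref{basis}(3), there is a natural isomorphism of $R$-modules $\cF(Y_\bullet)\cong\bigoplus_{c\in X}Y_{D(c)}$. So $\cF$ is exact and faithful, and it sends the constant cube with value $Y$ to $Y[X]$.

\bigbreak

Theorem~\ref{submodules} is the statement about subcubes for constant cubes, and by exactness this statement passes to their subquotients. Every cube $Y_\bullet$ is such a subquotient: it is a quotient of $I\mapsto\bigoplus_{J\subseteq I}Y_J$, which is a subcube of a constant cube. This proves the last claim and identifies the image of $\cF$.

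\bigbreak

Finally, the graph of a homomorphism $\cF(Y_\bullet)\to\cF(Y'_\bullet)$ is $\cF(Z_\bullet)$ for a subcube $Z_\bullet$ of $Y_\bullet\oplus Y'_\bullet$. The projection $Z_\bullet\to Y_\bullet$ becomes an isomorphism under $\cF$, so it is an isomorphism. Thus $Z_\bullet$ is the graph of a morphism of cubes, and $\cF$ is full.
\end{proof}

\begin{cor}\label{classification}
Let $F$ be an infinite division ring and $\KK$ any field.
\begin{enumerate}
\item The $2^{n-1}$ modules $S^I$ are absolutely irreducible and pairwise nonisomorphic.
\item The composition factors of $M^J$ are the $S^I$ with $I\subseteq J$, each with multiplicity one. In particular, the $S^I$ are exactly the irreducible unipotent modules of $\GL_n(F)$.
\item The submodules of $M^J$ correspond to the upward closed collections of subsets of $J$. Every nonzero submodule contains $S^J$.
\end{enumerate}
\end{cor}

\begin{proof}
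By Lemma~\ref{basis}, $M^J$ corresponds to the quotient of the constant cube $\KK$ that equals $\KK$ at the subsets of $J$ and is zero elsewhere. Its submodule $S^J$ corresponds to the subcube that is nonzero only at $J$. All claims are clear for these cubes. The irreducibility is absolute because the formation of $S^J$ commutes with extension of $\KK$.
\end{proof}

\begin{example}
For $n=3$, the module $\KK[X]$ has exactly six submodules. Its composition factors are the trivial module, the Steinberg module $S^{\{1,2\}}$, and the modules $S^{\{1\}}$ and $S^{\{2\}}$ of combinations of points and of lines in the projective plane with coefficient sum zero. Over a finite field and with complex coefficients, incidence would give an isomorphism between the last two.
\end{example}

\section{The irreducible unipotent modules of reductive groups}\label{reductivesection}

Let $\mathbf{G}$ be a connected reductive group over an infinite field $k$. Choose a maximal split torus $\mathbf{S}$ and a minimal parabolic $k$-subgroup $\mathbf{P}\supseteq\mathbf{S}$, with unipotent radical $\mathbf{U}$. In this section
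\[
G=\mathbf{G}(k),\qquad B=\mathbf{P}(k),\qquad U=\mathbf{U}(k),
\]
$W$ is the relative Weyl group, and $\Delta$ indexes its simple reflections. We use three facts of Borel and Tits (see \cite[\S\S20--21]{Borel}): the group $B$ and the normalizer of $\mathbf{S}$ in $G$ form a $BN$-pair with Weyl group $W$; we have $BwB=UwB$ for all $w$; and there is a cocharacter $\nu$ of $\mathbf{S}$ such that $\lim_{t\to0}\nu(t)u\nu(t)^{-1}=1$ for all $u\in U$.

\bigbreak

The definitions of $X_I$, $\rho$, $A_I$ and $b_c$ carry over, and we put $M^I=\KK[X_I]$ and $S^I=\pr_I(\KK\otimes A_I)$. Only Lemma~\ref{retraction} needs a new proof, as $U$ may have no filtration as simple as the one used there. The following lemma replaces Lemma~\ref{limit}.

\begin{lem}\label{subnormal}
Let $C$ be a subnormal subgroup of a group $\Gamma$, and let $Z$ be a $\ZZ\Gamma$-module. Suppose that $Z'$ is a submodule containing no nonzero $C$-fixed element. Then $Z'$ intersects the submodule generated by $Z^C$ trivially.
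\end{lem}

\begin{proof}
Choose a series $C=\Gamma_0\trianglelefteq\Gamma_1\trianglelefteq\dots\trianglelefteq\Gamma_r=\Gamma$, and put $Z_i=\ZZ\Gamma_i\cdot Z^C$. We prove by induction on $i$ that
\begin{center}
for all $y\in Z_i$ and $0\neq x\in Z'$, there is $\xi\in\ZZ\Gamma_i$ with $\xi y=0$ and $\xi x\neq0$.
\end{center}
The lemma follows on taking $i=r$ and $y=x$. For $i=0$, take $\xi=g-1$, where $g\in C$ does not fix $x$.

\bigbreak

Assume the statement for $i$, and let $y\in Z_{i+1}$. Write $y=g_1y_1+\dots+g_my_m$ with $g_j\in\Gamma_{i+1}$ and $y_j\in Z_i$. We use a second induction on $m$, starting from $\xi=1$ for $m=0$. Choose $\xi_0\in\ZZ\Gamma_i$ with $\xi_0y_m=0$ and $\xi_0g_m^{-1}x\neq0$, and let $\xi_1=g_m\xi_0g_m^{-1}$. Then $\xi_1x$ is a nonzero element of $Z'$, and
\[
\xi_1y=\sum_{j<m}g_j\,(g_j^{-1}\xi_1g_j)\,y_j .
\]
Since $\Gamma_i$ is normal in $\Gamma_{i+1}$, each $(g_j^{-1}\xi_1g_j)y_j$ lies in $Z_i$. The second induction gives $\xi_2\in\ZZ\Gamma_{i+1}$ that kills $\xi_1y$ but not $\xi_1x$. Take $\xi=\xi_2\xi_1$.
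\end{proof}

\begin{prop}\label{reductiveretraction}
If $Y$ is an abelian group and $N$ is a $G$-stable subgroup of $Y[G/B]$, then $\rho(N)\subseteq N$.
\end{prop}

\begin{proof}
Embed $\mathbf{G}$ in some $\GL_m$ over $k$ so that $\nu(t)=\mathrm{diag}(t^{d_1},\dots,t^{d_m})$ with $d_1\geq\dots\geq d_m$. Let $\cP$ be the set of matrices $u=(u_{ij})$ over $k[t]$ such that
\begin{itemize}
\item $u_{ij}=\delta_{ij}$ if $d_i\leq d_j$, and $\deg u_{ij}\leq d_i-d_j$ otherwise;
\item $u(a)\in G$ for every $a\in k$.
\end{itemize}
This is a group, and it is stable under the substitutions $t\mapsto t+a$. Let $C$ be the additive group of $k$, acting by these substitutions, and let $\Gamma=\cP\rtimes C$. The group $\Gamma$ acts faithfully on the finite-dimensional space
\[
\{(p_1,\dots,p_m)\in k[t]^m\mid \deg p_i\leq d_i-d_m+1\}.
\]
Order the monomial basis of this space first by coordinate and then by degree. Both $\cP$ and $C$ then act by upper unitriangular matrices. Hence $\Gamma$ is nilpotent, and $C$ is subnormal in it.

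\bigbreak

Let $Z$ be the group of all functions $\phi:k\to Y[G/B]/N$. It is a $\Gamma$-module, with
\[
(u\phi)(t)=u(t)\phi(t)\quad(u\in\cP)\qquad\text{and}\qquad(a\phi)(t)=\phi(t+a)\quad(a\in C).
\]
The $C$-fixed functions are the constants. The functions of finite support form a submodule $Z'$, which contains no nonzero constant because $k$ is infinite.

\bigbreak

Now let $x=\sum_jy_j[u_jw_jB]\in N$, with $u_j\in U$ and $w_j\in W$. By the choice of $\nu$, the matrix $\tilde u_j(t)=\nu(t)u_j\nu(t)^{-1}$ belongs to $\cP$ and has $\tilde u_j(0)=1$. The function
\[
\phi(t)=\sum_j\tilde u_j(t)\,y_j[w_jB]+N
\]
lies in the submodule generated by the constants. For $t\neq0$ the element $\nu(t)$ fixes each $w_jB$, so $\phi(t)=\nu(t)x+N=0$. Thus $\phi\in Z'$, and $\phi=0$ by Lemma~\ref{subnormal}. Since $\phi(0)=\rho(x)+N$, we are done.
\end{proof}

\begin{thm}\label{reductive}
Theorems~\ref{submodules} and~\ref{cubes} and Corollary~\ref{classification} hold for the group $G=\mathbf{G}(k)$, with $2^{|\Delta|}$ in place of $2^{n-1}$. In particular, over any field $\KK$ the module $\KK[G/B]$ has length $2^{|\Delta|}$, and its composition factors are the pairwise nonisomorphic, absolutely irreducible modules $S^I$.
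\end{thm}

\begin{proof}
Apart from Lemma~\ref{retraction}, the proofs of these results and of Lemmas~\ref{basis} and~\ref{extract} use only (B1)--(B4). Proposition~\ref{reductiveretraction} replaces Lemma~\ref{retraction}.
\end{proof}

\begin{remark}
By Lemma~\ref{basis}, $S^\Delta$ is the intersection of the kernels of the maps $\pr_{\Delta\setminus\{i\}}$, which is the Steinberg module. Its irreducibility is the theorem of \cite{PS}.
\end{remark}

\section{The irreducible unipotent modules over finite fields}\label{finite}

Let $G=\GL_n(\FF_q)$ with $q=p^f$. We recall the construction of \cite{Andrews}. To a Young diagram of shape $\lambda\vdash n$ filled with a basis of $\FF_q^n$, say $T$, it attaches a flag $m_T$, a $p$-group $U(T)$, and a homomorphism $\sigma_T:U(T)\to\FF_q$. Here $\sigma_T(u)$ is the sum, over all entries $v$ with a left neighbour $v'$, of the coefficient of $v'$ in $uv$. For a nontrivial additive character $\theta$ of $\FF_q$, the module $S^\lambda$ is spanned by the vectors
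\[
e^\theta_T=\sum_{u\in U(T)}\theta(-\sigma_T(u))\,m_{uT}.
\]
Let $D^\lambda=S^\lambda/(S^\lambda\cap(S^\lambda)^\perp)$, for the bilinear form in which the flags are orthonormal. The main result of \cite{Andrews} is that, over any field containing the values of $\theta$, the $D^\lambda$ form a complete and irredundant list of the irreducible unipotent modules.

\bigbreak

The module $S^{(1^n)}$ is trivial. For $\lambda\neq(1^n)$, consider the vectors with integer coefficients
\[
\tilde e_T=q\sum_{u\in\ker\sigma_T}m_{uT}-\sum_{u\in U(T)}m_{uT}.
\]
(A different integral generator appears in \cite{Andrews2}.)

\begin{prop}\label{descent}
Let $\KK$ be any field whose characteristic is not $p$, and define $S^\lambda$ as the $\KK$-span of the $\tilde e_T$ for $\lambda\neq(1^n)$. Then the resulting modules $D^\lambda$, $\lambda\vdash n$, are absolutely irreducible and form a complete and irredundant list of the irreducible unipotent $\KK G$-modules.
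\end{prop}

\begin{proof}
Over $\overline{\KK}$ we have $\tilde e_T=\sum_{\theta'\neq1}e_T^{\theta'}$. Each $\theta'$ is $x\mapsto\theta(ax)$ for some $a\neq0$, and then $e_T^{\theta'}=e_{T'}^\theta$, where $T'$ is obtained by multiplying column $j$ of $T$ by $a^j$ for each $j$. So $\tilde e_T$ lies in the module of \cite{Andrews}. As $\sigma_T$ is surjective, the $e_T^{\theta'}$ are eigenvectors of the $p$-group $U(T)$ for distinct characters, so $e_T^\theta\in\overline{\KK}G\,\tilde e_T$. Thus extending scalars to $\overline{\KK}$ gives the modules $S^\lambda$ and $D^\lambda$ of \cite{Andrews}, and the claims descend to $\KK$.
\end{proof}

These polytabloids involve a number of flags that grows with $q$, whereas the ribbon polytabloids involve at most $n!$. The proof of Theorem~\ref{submodules} shows that this cannot be avoided: over a finite field, short vectors behave as if the field were infinite.

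\begin{prop}\label{short}
Let $\KK$ be a field. Put $m=q-1$ if $\mathrm{char}(\KK)\neq p$, and $m=f(p-1)$ otherwise. If $x\in\KK[X]$ involves at most $m$ flags, then
\[
\KK G\,x=\sum_{I\,:\,\pr_I(x)\neq0}\KK\otimes A_I .
\]
In particular, a submodule of $M^I$ that contains a nonzero vector involving at most $m$ flags contains the ribbon module $S^I$.
\end{prop}

\begin{proof}
We first check that Lemma~\ref{limit} holds for $F=\FF_q$ when there are at most $m$ summands and $\tau$ acts linearly on a $\KK$-vector space. In characteristic $p$, take the $t_j$ from the list containing each element of an $\FF_p$-basis of $\FF_q$ exactly $p-1$ times. In other characteristics, extend scalars to $\overline{\KK}$ and project onto an eigenspace of $\tau$. Then $\phi$ becomes a combination of fewer than $q$ characters of $\FF_q$, whereas a nonzero function supported at $0$ involves all $q$ of them.

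\bigbreak

Up to the final alternating sum, no operation in the proofs of Lemmas~\ref{retraction} and~\ref{extract} increases the number of flags. So these proofs apply to $x$, and give the inclusion $\supseteq$. The other inclusion follows from Lemma~\ref{basis}(2), as in Theorem~\ref{submodules}. For the last claim, lift the vector to $\KK[X]$ without changing the number of flags.
\end{proof}

\begin{remark}
We have not classified the irreducible unipotent modules of $\GL_n(\FF_q)$ in characteristic $p$. Neither partitions nor ribbons can index them in general. By Bardoe and Sin \cite{BS}, for $n=3$ the permutation module on points, which is a quotient of $\KK[X]$, already has $2^f+1$ pairwise nonisomorphic composition factors over $\overline{\FF}_p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

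\bibitem{Andrews} S. Andrews, The irreducible unipotent modules of the finite general linear groups via tableaux, arXiv:1502.06542.

\bibitem{Andrews2} S. Andrews, An explicit basis for the unipotent Specht modules of $\GL_n(\FF_q)$, arXiv:2611.10813.

\bibitem{BS} M. Bardoe and P. Sin, The permutation modules for $\GL(n+1,\FF_q)$ acting on $\mathbb{P}^n(\FF_q)$ and $\FF_q^{n+1}$, \emph{J. London Math. Soc.} 61 (2000), 58--80.

\bibitem{Bergelson} V. Bergelson, Weakly mixing PET, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 337--349.

\bibitem{BR} R. Bezrukavnikov and M. Rovinsky, 0-cycles on Grassmannians as representations of projective groups, \emph{Arnold Math. J.} 5 (2019).

\bibitem{Bjorner} A. Bj\"orner, Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings, \emph{Adv. Math.} 52 (1984), 173--212.

\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

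\bibitem{CD1} X. Chen and J. Dong, The permutation module on flag varieties in cross characteristic, \emph{Math. Z.} 293 (2019).

\bibitem{CD2} X. Chen and J. Dong, The decomposition of permutation module for infinite Chevalley groups, \emph{Sci. China Math.} 64 (2021); Part II, preprint.

\bibitem{HT} F. Hivert and N. M. Thi\'ery, The Hecke group algebra of a Coxeter group and its representation theory, \emph{J. Algebra} 321 (2009), 2230--2258.

\bibitem{James} G. D. James, \emph{Representations of General Linear Groups}, London Mathematical Society Lecture Note Series 94, Cambridge University Press, 1984.

\bibitem{Norton} P. N. Norton, 0-Hecke algebras, \emph{J. Austral. Math. Soc. Ser. A} 27 (1979), 337--357.

\bibitem{PS} A. Putman and A. Snowden, The Steinberg representation is irreducible, \emph{Duke Math. J.} 172 (2023), 775--808.

\bibitem{Xi} N. Xi, Some infinite dimensional representations of reductive groups with Frobenius maps, \emph{Sci. China Math.} 57 (2014), 1109--1120.

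\bibitem{Yang} R. Yang, Irreducibility of infinite dimensional Steinberg modules of reductive groups with Frobenius maps, \emph{J. Algebra} 533 (2019).

\end{thebibliography}

\end{document}
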